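# A short proof of the Double Bubble Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We combine Lawlor's unification method with the Li–Yau inequality to show that the standard double bubble is the only area minimizer for two given volumes in $\mathbb R^3$. The proof uses no symmetry, no second variation, and no regularity theorem for minimizers.

## 1. Introduction

A ball has less surface area than any other body of its volume. The corresponding statement for two volumes, long suggested by soap bubbles, was proved by Hutchings, Morgan, Ritoré and Ros [HMRR], following the planar case [F] and the case of equal volumes [HS]. We give a new proof.

**Theorem** (see 6.1). *Let $v_1,v_2>0$. Among pairs of disjoint regions in $\mathbb R^3$ with these volumes, the standard double bubble, formed by three spherical caps (one possibly flat) that meet at $120$ degrees along a circle, has the least total interface area. Every other minimizer is congruent to it, up to null sets.*

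**Previous results.** The proof in [HMRR] rests on Almgren's existence theorem [A], Taylor's regularity theorem [T], and the rotational symmetry and structure theory of [Hu]. It bounds the number of components of each region and then shows, case by case, that the remaining configurations of Delaunay surfaces are unstable. Reichardt [R] extended this method to $\mathbb R^n$.

Milman and Neeman [MN] used regularity, reflection symmetry and stability to show that minimizers have spherical interfaces, and they treated up to four bubbles. Wang [W1] extended their range. In a recent preprint [W2] he proves Sullivan's full multi-bubble conjecture by working on the sphere, using displacement convexity and a differential inequality along Möbius orbits, and then passing to a flat limit. See also [C1], [C2].

The closest work is that of Lawlor [La], whose idea of *unification* we adopt. He gives the three interfaces variable weights. He then minimizes, over all weights and volumes at once, the ratio of the energy of a competitor to that of the standard bubble. At a minimum, each area and each mean curvature of the competitor is controlled by its standard counterpart. (For one bubble compare Kleiner [K].) To finish, Lawlor proves that the minimizer is a surface of revolution, establishes the regularity of its generating network, and estimates the overlaps of its Gauss image.

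**Our proof.** We replace that whole second stage by one integral identity. Let $m\le1$ be the least ratio, and let $2s$ be the sum of the three weights. A double bubble attaining $m$ has $m$ times the standard areas and $m$ times the standard mean curvatures. Its weighted Willmore energy $\int H^2$ is therefore $m^3$ times the standard value, which is $4\pi s$. The Li–Yau inequality [LY], in Simon's form [Si], says that the Willmore energy is at least $4\pi$ times the density at any point. Where the three regions meet we find points of density at least $s$. Hence
$$4\pi s\le\int H^2=4\pi s\,m^3,$$
and $m=1$. The remainder term in Simon's identity gives uniqueness.

It is known that the standard double bubble is an equality case of the Li–Yau inequality (Bi and Zhou [BZ, §5], Rupp and Scharrer [RS]). We have not seen this fact used for the isoperimetric problem. The supporting steps are versions of known arguments, and they are credited where they occur. We prove all of them, quoting only the isoperimetric inequality and the textbook facts listed in Section 2.

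**Open questions.** The proofs in [R], [La], [MN] and [W2] work in all dimensions. Ours depends on an identity special to two-dimensional surfaces, and we do not know a substitute for it in higher dimensions.

**Contents.** Section 2 defines weighted double bubbles and describes the standard ones. Section 3 shows that the least ratio is attained. Section 4 derives the variation formulae, and Section 5 finds the points of high density. Section 6 proves the theorem.

## 2. Double bubbles

A *double bubble* is a pair $R=(R_1,R_2)$ of disjoint sets of finite volume and finite perimeter in $\mathbb R^3$, taken up to null sets. They may be disconnected, unbounded or empty. Let $R_0$ be the complement of $R_1\cup R_2$, and put $V(R)=(|R_1|,|R_2|)$. The *interfaces* are the intersections $\Sigma_{ij}=\partial^*R_i\cap\partial^*R_j$ of the reduced boundaries. Their areas are $A_{ij}(R)$ and their union is $\Sigma$. For $i<j$, the unit normal $N$ on $\Sigma_{ij}$ points into $R_j$.

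Regions whose topological boundaries have finite area are of finite perimeter, and the union of those boundaries contains $\Sigma$. So the competitors of [HMRR] are included.

We encode weights by a *triangle* $z$, meaning three noncollinear points $z_0=0,z_1,z_2$ of $\mathbb R^3$. For $\{i,j,k\}=\{0,1,2\}$ put
$$w_{ij}=|z_i-z_j|,\qquad s=\tfrac12(w_{01}+w_{02}+w_{12}),\qquad a_i=s-w_{jk}>0,$$
so that $w_{ij}=a_i+a_j$. The *energy* of $R$ is
$$E_z(R)=\sum_{i<j}w_{ij}A_{ij}(R)=\sum_i a_iP(R_i),$$
where $P$ denotes perimeter. For an equilateral triangle of side $1$ this is the total area. Let $u$ be the map equal to $z_i$ on $R_i$, and let $\mu$ be the measure equal to $w_{ij}\mathcal H^2$ on $\Sigma_{ij}$.

Write $A(t)=(36\pi t^2)^{1/3}$ for the area of a sphere of volume $t$. We use the following standard facts (see [Ma], [AFP]).

* *Isoperimetry.* If $|U|<\infty$, then $P(U)\ge A(|U|)$. In a unit cube $Q$ we have $|U\cap Q|^{2/3}\le C\,(P(U;Q)+|U\cap Q|)$.
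* *Compactness.* A sequence bounded in $BV$ on every ball has a subsequence converging in $L^1_{\rm loc}$. Total variation on open sets is lower semicontinuous under this convergence.
* *Structure.* Each $\Sigma_{ij}$ is rectifiable and has density $1$ at almost all of its points. On it, $Du=(z_j-z_i)\otimes N\,\mathcal H^2$ for $i<j$, and $|Du|=\mu$.
* *Gluing.* Let $u,u'\in BV_{\rm loc}$. For almost every $r$, the map equal to $u'$ in the ball $B_r$ and to $u$ outside it has total variation $|Du'|(B_r)+|Du|(\mathbb R^3\setminus B_r)+\int_{\partial B_r}|u-u'|$.
* *First variation.* Deform a set $U$ by $x\mapsto x+tX(x)$, with $X\in C_c^\infty$. At $t=0$ its perimeter has derivative $\int_{\partial^*U}\operatorname{div}_{\partial^*U}X$, and its volume has derivative equal to the outward flux of $X$ through $\partial^*U$.

A double bubble is *standard* for $z$ if its interfaces are three spherical caps (a flat disc is allowed) bounded by one circle, and their unit conormals along that circle satisfy
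$$\sum_{i<j} w_{ij}\nu_{ij}=0. \tag{2.1}$$
For equal weights this is the $120$-degree condition.

The energy of the standard bubble will be identified with the value of an assignment problem. For disjoint measurable sets $U_1,U_2$ of finite volume, and for $v\in[0,\infty)^2$, define
$$J_z(U)=\sum_{j=1,2}\int_{U_j}\frac{4\,z_j\cdot x}{|x|^2}\,dx,\qquad S_z(v)=\sup\{J_z(U):|U_1|\le v_1,\ |U_2|\le v_2\}.$$

**Lemma 2.1.** *For every vector $\zeta$ and every set $U$ of finite volume,*
$$\int_U\frac{4\,\zeta\cdot x}{|x|^2}\,dx\le|\zeta|\,A(|U|). \tag{2.2}$$
*The function $S_z(v)$ is continuous in $(z,v)$, subadditive in $v$, and positive for $v\neq0$. It satisfies $S_{tz}(\rho^3v)=t\rho^2S_z(v)$ for $t,\rho>0$.*

*Proof.* Among sets of given volume, the integral is largest on a superlevel set of the integrand. This is a ball tangent to $\zeta^\perp$ at the origin, and for it polar coordinates give equality in (2.2).

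Positivity and scaling are immediate. Subadditivity follows by splitting each $U_j$ into two parts. Since $S_z$ is also monotone, (2.2) gives
$$|S_z(v)-S_{z'}(v')|\le\sum_{j=1,2}\Big(|z_j|\,A(|v_j-v_j'|)+|z_j-z_j'|\,A(v_j')\Big).\qquad\square$$

In the next proposition, the description of standard bubbles as conformal images of flat partitions goes back to Sullivan (see [Mon], [MN]). The duality argument is the usual one of semi-discrete optimal transport [AHA]. Wang [W2, Lemma 2.1] applies it to bubbles on the sphere.

**Proposition 2.2.** *For each triangle $z$ and each $v\in(0,\infty)^2$ there is a standard double bubble $M$ with $V(M)=v$, unique up to isometry. The function $S_z$ is $C^1$ on $(0,\infty)^2$, with positive partial derivatives. Put*
$$(p_1,p_2)=\nabla S_z(v),\qquad p_0=0,\qquad h_{ij}=\frac{p_i-p_j}{2w_{ij}}.$$
*When $M$ is suitably placed, the following hold.*

(a) $E_z(M)=J_z(M)=S_z(v)$, *and for every triangle $z'$,*
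$$J_{z'}(M)=\sum_{i<j}A_{ij}(M)\,\frac{(z_i'-z_j')\cdot(z_i-z_j)}{w_{ij}}.$$

(b) $h_{ij}^2A_{ij}(M)<4\pi$ *for each $i<j$, and* $\displaystyle\sum_{i<j}w_{ij}h_{ij}^2A_{ij}(M)=4\pi s$.

*Proof.* Start with arbitrary $p\in(0,\infty)^2$ and $p_0=0$. Let $Y_i$ be the set where $\ell_i(y)=4z_i\cdot y-p_i$ is strictly the largest of $\ell_0,\ell_1,\ell_2$. The $Y_i$ are three wedges around a line perpendicular to the triangle, and $0\in Y_0$. The face between $Y_i$ and $Y_j$ leaves this line in the direction of the outer normal to the side $z_iz_j$. These three directions satisfy (2.1).

The inversion $y=x/|x|^2$ is conformal, so it takes $(Y_1,Y_2)$ to a standard double bubble $M(p)$. The interface $\Sigma_{ij}$ of $M(p)$ lies on
$$4(z_i-z_j)\cdot x=(p_i-p_j)|x|^2,$$
which is a sphere of radius $1/|h_{ij}|$, or a plane if $h_{ij}=0$.

Conversely, take any standard double bubble, move a point of its circle to the origin, and invert. The result is three wedges whose angles are determined by (2.1), with the origin inside the image of the exterior. After an orthogonal transformation these are the $Y_i$ for some $p\in(0,\infty)^2$. So every standard double bubble is congruent to some $M(p)$.

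Now put $G(p)=\int\max_i\ell_i(x/|x|^2)\,dx$. The integrand is nonnegative and has bounded support. Whenever $|U_j|\le v_j$ for $j=1,2$,
$$J_z(U)\le G(p)+p\cdot v, \tag{2.3}$$
with equality exactly when $U=M(p)$ and $V(U)=v$.

Ties among the $\ell_i$ occur only on a null set, so $\nabla G(p)=-V(M(p))$. The right side of (2.3) tends to infinity as $|p|\to\infty$. By monotone convergence it also does so as $p_1$ or $p_2$ tends to $0$. It therefore has a minimum point $p$, and there $V(M(p))=v$.

For any $p$ with $V(M(p))=v$, (2.3) shows that $S_z(v)=G(p)+p\cdot v$ and that $M(p)$ is the only maximizer of $J_z$. The radii of its outer caps determine $p$. Thus $p=p(v)$ is unique, and so is $M=M(p(v))$ up to isometry.

Because it is the unique minimum point, and stays in a compact subset of $(0,\infty)^2$ locally in $v$, $p(v)$ is continuous. By (2.3),
$$p(v')\cdot(v'-v)\le S_z(v')-S_z(v)\le p(v)\cdot(v'-v).$$
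Hence $S_z$ is $C^1$ with gradient $p(v)$.

For (a), the inversion multiplies volume by $|y|^{-6}$ and area by $|y|^{-4}$. Therefore
$$J_{z'}(M)=\sum_{j=1,2}\int_{Y_j}4\,z_j'\cdot y\,|y|^{-6}\,dy=-\sum_{j=1,2}\int_{Y_j}z_j'\cdot\nabla|y|^{-4}\,dy .$$
On the face between $Y_i$ and $Y_j$, the inner normal of $Y_j$ is $(z_j-z_i)/w_{ij}$, and the integral of $|y|^{-4}$ is $A_{ij}(M)$. The divergence theorem gives the stated formula. Taking $z'=z$ gives $J_z(M)=E_z(M)$.

For (b), let $\theta_{ij}\in[0,\pi)$ be the angle between the inward conormal of $\Sigma_{ij}$ and the inward radius of the common circle. The formula for the area of a cap reads $h_{ij}^2A_{ij}(M)=2\pi(1-\cos\theta_{ij})$. By (2.1), $\sum w_{ij}\cos\theta_{ij}=0$. $\square$

## 3. Extremal double bubbles

Following Lawlor, define
$$m=\inf\frac{E_z(R)}{S_z(V(R))},$$
where the infimum runs over all triangles $z$ and all double bubbles with $V(R)\ne0$. Proposition 2.2 gives $m\le1$, and we want to show that $m=1$. Call $(z,R)$ *extremal* if it attains the infimum and both volumes of $R$ are positive.

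The next lemma keeps the weights and volumes from degenerating.

**Lemma 3.1.** *Let $v=V(R)\ne0$ and suppose that $S_z(v)\ge(1+\varepsilon)E_z(R)$ for some $\varepsilon>0$. Put $\alpha_1=A(v_1)$, $\alpha_2=A(v_2)$ and $\alpha_0=A(v_1+v_2)$. Then $a_j\le2a_i/\varepsilon$ and $\alpha_i\le2\alpha_j/\varepsilon$ for all $i\ne j$.*

*Proof.* By the isoperimetric inequality, $E_z(R)\ge L:=\sum a_i\alpha_i>0$. Apply (2.2) to the terms of each of the three expressions
$$z_1\mathbf 1_{U_1}+z_2\mathbf 1_{U_2}=z_1\mathbf 1_{U_1\cup U_2}+(z_2-z_1)\mathbf 1_{U_2}=z_2\mathbf 1_{U_1\cup U_2}+(z_1-z_2)\mathbf 1_{U_1}.$$
Since $\alpha_k\le\alpha_i+\alpha_j$, we obtain, for $\{i,j,k\}=\{0,1,2\}$,
$$S_z(v)\le w_{ij}\alpha_j+w_{ik}\alpha_k=L+a_i(\alpha_j+\alpha_k-\alpha_i)\le L+2a_i\alpha_j .$$
Thus $\varepsilon L\le2a_i\alpha_j$, and in particular $\alpha_j>0$. Now use $L\ge a_j\alpha_j$ and $L\ge a_i\alpha_i$. $\square$

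**Proposition 3.2.** *An extremal pair exists.*

*Proof.* If $m=1$, any standard bubble is extremal. If $m<1$, we use the usual concentration-compactness argument.

Take a minimizing sequence $(z^n,R^n)$, scaled so that $s=1$ and the total volume is $1$. By Lemma 3.1 the numbers $a_i$ and both volumes stay away from $0$. Hence the perimeters are bounded, and along a subsequence $z^n$ converges to a triangle $z$. The deficit
$$D(R)=E_z(R)-mS_z(V(R))$$
is nonnegative for every double bubble $R$, and $D(R^n)\to0$.

Summing the isoperimetric inequality over a tiling by unit cubes gives
$$|R_1^n|\le C\max_Q|R_1^n\cap Q|^{1/3}\,\big(P(R_1^n)+|R_1^n|\big).$$
So, after translations, a subsequence converges in $L^1_{\rm loc}$ to a double bubble $R$ with $|R_1|>0$.

Choose $t_n\to\infty$ so slowly that $|(R^n_j\triangle R_j)\cap B_{2t_n}|\to0$ for $j=1,2$. Some sphere $\partial B_r$ with $t_n<r<2t_n$ satisfies the gluing formula and meets $R_1^n\cup R_2^n$ in area at most $2/t_n$. It cuts $R^n$ into an inner double bubble $I^n$ and an outer one $O^n$. Because $S_z$ is subadditive,
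$$0\le D(I^n)\le D(I^n)+D(O^n)\le D(R^n)+C/t_n\longrightarrow0 .$$
Also $I^n\to R$ in $L^1$, so lower semicontinuity gives $D(R)=0$. Finally, $E_z(R)<S_z(V(R))$, so both volumes of $R$ are positive by Lemma 3.1. $\square$

## 4. Variation formulae

Throughout Sections 4 and 5, $(z,R)$ is any extremal pair and $v=V(R)$. Note that $m>0$, since $E_z(R)>0$. Let $M$, $p$ and $h_{ij}$ be as in Proposition 2.2. Define a function $H$ on $\Sigma$ by
$$H=m\,h_{ij}\quad\text{on }\Sigma_{ij},\ i<j.$$

The first proposition is Lawlor's comparison of areas and mean curvatures, in our setting.

**Proposition 4.1.** *We have $A_{ij}(R)=mA_{ij}(M)$ for all $i<j$. For every $X\in C_c^\infty(\mathbb R^3;\mathbb R^3)$,*
$$\int\operatorname{div}_\Sigma X\,d\mu=2\int H\,X\cdot N\,d\mu. \tag{4.1}$$
*Moreover,*
$$\int H^2\,d\mu=4\pi s\,m^3. \tag{4.2}$$

*Proof.* First vary the triangle. We have $E_{z'}(R)\ge mS_{z'}(v)\ge mJ_{z'}(M)$, with equality at $z'=z$. Differentiating there and using Proposition 2.2(a) gives
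$$\sum_{i<j}\big(A_{ij}(R)-mA_{ij}(M)\big)\,\delta w_{ij}=0.$$
The three side lengths of a triangle can be varied independently, so each coefficient vanishes.

Next deform $R$ by $x\mapsto x+tX(x)$. The function $E_z-mS_z\circ V$ has a minimum at $t=0$, so
$$\int\operatorname{div}_\Sigma X\,d\mu=m\,p\cdot\delta V=m\sum_{i<j}(p_i-p_j)\int_{\Sigma_{ij}}X\cdot N\,d\mathcal H^2.$$
This is (4.1). Equation (4.2) follows from the first assertion and Proposition 2.2(b). $\square$

Let $F_i$ be the closed set of points all of whose neighborhoods meet $R_i$ in positive volume. Then $\Sigma_{ij}\subset F_i\cap F_j$. The following is a standard density estimate for immiscible fluids; compare [Le].

**Lemma 4.2.** *There are $c,r_0>0$ such that $|R_i\cap B_r(x)|\ge cr^3$ whenever $i\in\{0,1,2\}$, $x\in F_i$ and $r<r_0$. Consequently $F_1$, $F_2$ and the support of $\mu$ are compact.*

*Proof.* Put $g(r)=|R_i\cap B_r(x)|>0$. Let $b_j\ge b_k$ be the areas inside $B_r(x)$ of the two interfaces $\Sigma_{ij},\Sigma_{ik}$ of $R_i$. Transfer $R_i\cap B_r(x)$ to $R_j$. For almost every $r$ the energy changes by
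$$-w_{ij}b_j+(w_{jk}-w_{ik})b_k+w_{ij}g'\le-a_i(b_j+b_k)+w_{ij}g'.$$
Since $R$ is extremal and $S_z$ is Lipschitz near $v$, this change is at least $-Cg$ for small $r$, with $C$ independent of $x$. The isoperimetric inequality gives $A(g)\le b_j+b_k+g'$. Combining these,
$$a_iA(g)\le2s\,g'+Cg.$$
For $r$ below a fixed $r_0$, the last term is at most half the left side. So $(g^{1/3})'$ is bounded below by a positive constant, and the estimate follows by integration. Since $R_1$ and $R_2$ have finite volume, $F_1$ and $F_2$ are bounded. $\square$

The next lemma is Simon's identity [Si]. For $x\in\mathbb R^3$ and $y\in\Sigma\setminus\{x\}$, put
$$f_x(y)=\frac{(y-x)\cdot N(y)}{|y-x|^2}.$$

**Lemma 4.3** (Li–Yau identity). *We have $\mu(B_r(x))\le Cr^2$ for all $x$ and $r$. The density $\Theta(x)=\lim_{r\to0}\mu(B_r(x))/\pi r^2$ exists at every point, and*
$$4\pi\,\Theta(x)+\int(2f_x-H)^2\,d\mu=\int H^2\,d\mu. \tag{4.3}$$
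*The same holds with $\mu$ replaced by area measure on a single interface, provided that measure satisfies* (4.1).

*Proof.* Take $x=0$ and $X(y)=y/\max(|y|,r)^2$. Since $\mu$ has compact support, smoothing shows that (4.1) holds for this field whenever $\mu(\partial B_r)=0$. Inside $B_r$ we have $\operatorname{div}_\Sigma X=2/r^2$, and outside we have $\operatorname{div}_\Sigma X=2f_0^2$. Completing the square,
$$\frac{4\mu(B_r)}{r^2}+\int_{|y|>r}(2f_0-H)^2\,d\mu=\int_{|y|>r}H^2\,d\mu+\frac4{r^2}\int_{B_r}H\,y\cdot N\,d\mu .$$
In absolute value the last term is at most $r\max|H|$ times the first. This bounds $\mu(B_r)/r^2$ for small $r$, uniformly in the center. For large $r$ the bound is trivial. The last term therefore tends to $0$ with $r$, and (4.3) follows by monotone convergence. The same proof applies to a single interface. $\square$

## 5. Triple points

Let $K=F_0\cap F_1\cap F_2$, the compact set of points where all three regions meet.

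**Lemma 5.1.** *The set $K$ is uncountable.*

*Proof.* Let $\lambda$ be area measure on $\Sigma_{01}$. Every point outside $K$ has a neighborhood that misses some $F_i$, and so meets at most one interface. In that neighborhood either $\lambda=0$ or $\mu=w_{01}\lambda$. By a partition of unity, $\lambda$ satisfies (4.1) for all fields vanishing near $K$.

Suppose $K$ is countable, possibly empty. Cover it by finitely many balls whose radii satisfy $\sum r_n<\varepsilon$. For each ball choose a smooth cutoff that is $0$ on the ball, is $1$ outside the doubled ball, and has gradient at most $2/r_n$. Let $\chi$ be the product of these cutoffs. The bound $\mu(B_r(x))\le Cr^2$ gives
$$\int|\nabla\chi|\,d\lambda\le C\varepsilon,\qquad\lambda(\{\chi\ne1\})\le C\varepsilon^2 .$$
Testing with $\chi X$ and letting $\varepsilon\to0$ shows that $\lambda$ satisfies (4.1) for every $X$.

Since $A_{01}(R)=mA_{01}(M)>0$, the interface $\Sigma_{01}$ has a point of density $1$. Apply Lemma 4.3 to $\lambda$ at that point. With Proposition 2.2(b) it gives
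$$4\pi\le m^2h_{01}^2A_{01}(R)=m^3h_{01}^2A_{01}(M)<4\pi,$$
a contradiction. $\square$

The proof of the next proposition uses the familiar cone-splitting principle: a cone with two vertices is invariant along the line through them.

**Proposition 5.2.** *We have $\Theta(x)\ge s$ at all but countably many points of $K$.*

*Proof.* By (4.3), each $f_x$ lies in $L^2(\mu)$. The set $\{(x,f_x):x\in K\}$ lies in the separable metric space $\mathbb R^3\times L^2(\mu)$, so it has only countably many isolated points. Let $(x,f_x)$ be any of its other points, and translate so that $x=0$. There are then points $x_n\ne0$ with
$$x_n\to0,\qquad f_{x_n}\to f_0\ \text{ in }L^2(\mu).$$

Put $r_n=|x_n|$, $e_n=x_n/r_n$ and $u_n(y)=u(r_ny)$. For each $T>0$ we have $|Du_n|(B_T)\to\pi T^2\Theta(0)$. Along a subsequence, therefore, $e_n\to e$ and $u_n\to u_\infty$ in $L^1_{\rm loc}$, with
$$|Du_\infty|(B_1)\le\pi\,\Theta(0). \tag{5.1}$$
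By Lemma 4.2, $u_\infty$ takes each of the values $z_0,z_1,z_2$ on a set of positive volume.

The derivative of $u_n$ along the vector field $y-e_n$ is a measure. By the Cauchy–Schwarz inequality and the bound $\mu(B_r)\le Cr^2$, its total variation on $B_T$ is
$$\frac1{r_n^3}\int_{B_{Tr_n}}|(y-x_n)\cdot N|\,d\mu\le\frac{(T+1)^2}{r_n}\int_{B_{Tr_n}}|f_{x_n}|\,d\mu\le C_T\Big(\int_{B_{Tr_n}}f_{x_n}^2\,d\mu\Big)^{1/2}.$$
The right side tends to $0$, because $f_{x_n}$ converges in $L^2(\mu)$ and the balls shrink to a point. Hence $(y-e)\cdot\nabla u_\infty=0$ as a distribution. The same estimate with $f_0$ in place of $f_{x_n}$ gives $y\cdot\nabla u_\infty=0$.

So $u_\infty$ is invariant under dilations and under translations along $e$. It is thus a function $\gamma$ of the angle around the axis $\mathbb Re$ alone. As $\gamma$ visits all three vertices of the triangle, its variation around the circle is at least the perimeter $2s$. Each half-plane bounded by the axis meets $B_1$ in area $\pi/2$. Hence $|Du_\infty|(B_1)\ge\pi s$, and (5.1) gives $\Theta(0)\ge s$. $\square$

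## 6. Proof of the double bubble theorem

**Theorem 6.1.** *Let $z$ be a triangle, let $R$ be a double bubble with positive volumes, and let $M$ be the standard double bubble for $z$ with the same volumes. Then $E_z(R)\ge E_z(M)$, with equality only if $R$ is congruent to $M$. In particular, for unit weights, the standard double bubble is the unique area minimizer.*

*Proof.* Take an extremal pair, which exists by Proposition 3.2. By Lemma 5.1 and Proposition 5.2 it has infinitely many points $x$ with $\Theta(x)\ge s$. At each of them, (4.2) and (4.3) give
$$4\pi s\le4\pi\,\Theta(x)+\int(2f_x-H)^2\,d\mu=4\pi s\,m^3. \tag{6.1}$$
Hence $m=1$. Since $E_z(M)=S_z(V(M))$ for every standard bubble, this proves the inequality for all triangles and all volumes.

Now suppose that $E_z(R)=E_z(M)$. Then $(z,R)$ is itself extremal, so (6.1) holds for it, with $m=1$, at three distinct points $x_1,x_2,x_3$. At these points $\Theta(x_n)=s$, and $2f_{x_n}=H$ almost everywhere. In other words, for $\mu$-almost every $y$, all three points lie on
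$$\{x:\ H(y)\,|y-x|^2=2\,(y-x)\cdot N(y)\}.$$
This set is a sphere of radius $1/|H(y)|$ through $y$, or a plane through $y$ if $H(y)=0$.

Since $H\ne0$ on $\Sigma_{01}$, which has positive area, the three points lie on a sphere. So they are not collinear, and they determine a circle $\Gamma$. Every one of the spheres and planes above contains $\Gamma$. At most two spheres of a given radius, and exactly one plane, contain $\Gamma$. As $H$ takes at most three values, $Du$ is supported on finitely many spheres and planes through $\Gamma$.

The map $u$ is constant on each component of their complement. (After an inversion at $x_1$, these components are wedges around a line.) Since $\mu$ has compact support, it follows that each interface is a finite union of caps bounded by $\Gamma$.

A cap in $\Sigma_{ij}$ contributes $w_{ij}/2$ to $\Theta(x_1)$. All three interfaces are nonempty, and $\Theta(x_1)=s=\frac12\sum w_{ij}$. So each interface is exactly one cap.

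Finally, apply the divergence theorem on the three caps in (4.1). Fields vanishing near $\Gamma$ show that $H$ is their mean curvature. Arbitrary fields then give $\sum w_{ij}\nu_{ij}=0$ along $\Gamma$. Thus $R$ is standard, and by Proposition 2.2 it is congruent to $M$. $\square$

**Remark 6.2** (Immiscible fluids). Any three positive interface costs that satisfy the strict triangle inequalities are the side lengths of a triangle. Theorem 6.1 therefore also contains the three-dimensional case of Lawlor's theorem [La], which answered the question left open in [HMRR, Remark 7.3].
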